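\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Cones and cusps in EHD equations]{Cones and the absence of cusps in axisymmetric free boundaries for ElectroHydroDynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the singularities on the axis of symmetry for the ElectroHydroDynamic equations without surface tension. We assume neither non-degeneracy of the solution nor any regularity of the free boundary. At each point of the axis, a non-zero variational solution is asymptotic, at an optimal rate, to a unique member of an explicit countable family of conical solutions. In particular, cusps do not exist. The proof rests on a frequency formula. With surface tension, and under a bound on the length of the free boundary, we again exclude cusps and show that no fluid tip is sharper than the Taylor cone.
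\end{abstract}

\maketitle

\section{Introduction}

A conducting liquid in a strong electric field develops sharp tips. Taylor \cite{taylor} found in 1964 that the electric pressure can balance surface tension exactly on a cone of half-angle about $49.3^\circ$. Much thinner, jet-like tips are observed as well. Smit Vega Garcia, V\u arv\u aruc\u a and Weiss \cite{SVW} began the study of these singularities as a free boundary problem.

In their model, a perfectly conducting ideal fluid in steady irrotational motion is surrounded by a dielectric gas. Under axial symmetry, the electric potential and the Stokes stream function are the positive and the negative part of one function $u$, which depends on the distance $x_1$ to the axis and on the height $x_2$. It satisfies
\begin{align}
&\dv(x_1\nabla u)=0\ \text{ in the gas},\qquad \dv\Big(\frac1{x_1}\nabla u\Big)=0\ \text{ in the fluid},\label{bulk}\\
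&|\nabla u^+|^2-\frac1{x_1^2}|\nabla u^-|^2=\tau\kappa+B\ \text{ on the free surface}.\label{full}
\end{align}
Here $\tau\ge0$ is the coefficient of surface tension, $B$ is the Bernoulli constant, and $\kappa$ is the sum of the principal curvatures, positive where the fluid region is convex. The problem analysed in \cite{SVW} is the case $\tau=B=0$:
\begin{equation}\label{ehd}
\begin{aligned}
&\dv(x_1\nabla u)=0\ \text{ in }\{u>0\},\qquad \dv\Big(\frac1{x_1}\nabla u\Big)=0\ \text{ in }\{u<0\},\\
&x_1|\nabla u^+|^2=\frac1{x_1}|\nabla u^-|^2\ \text{ on the free surface}.
\end{aligned}
\end{equation}

The main result \cite[Theorem 1.1]{SVW} concerns variational solutions of \eqref{ehd} whose free boundary is an injective curve ending at the origin and is $C^{2,\alpha}$ off the axis. It states that this curve is tangent to the axis, that is, forms a cusp, provided that for some $\gamma\in(0,1/2)$, some $C>0$ and all small $r$
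\begin{equation}\label{nondeg}
I(r):=\int_{B_r^+}\Big(x_1|\nabla u^+|^2+\frac1{x_1}|\nabla u^-|^2\Big)dx\ge Cr^{2\gamma+1}.
\end{equation}
The authors expected fluid cusps to exist for general $\gamma$, and left their exclusion for small $\gamma$ open. They also found one conical solution, and reported that their candidates for a frequency formula had failed. The recent paper \cite{LLWX} still lists the ElectroHydroDynamic equations among the problems for which such formulas seem unavailable.

Later work on related problems includes that of Du and Zhao \cite{DZ} on the planar ElectroHydroDynamic equations with gravity, and the exclusion of cusps for one-phase gravity waves in \cite{McC,DPY}. For dielectric drops, Fusco and Julin \cite{FJ} restricted the possible angles of conical tips. We know of no result after \cite{SVW} on the behaviour of \eqref{ehd} at the axis.

We determine this behaviour completely. Write $x=(r\sin\theta,r\cos\theta)$, and call $\om=(\om_0,\dots,\om_k)\in\{+,-\}^{k+1}$, $k\ge0$, a \emph{word}. In Section \ref{S:eigen} we attach to each word an exponent $\beta_\om\in[k,k+1]$, angles $0=\theta_0<\theta_1<\dots<\theta_{k+1}=\pi$, and a solution $u_\om$ of \eqref{ehd} built from Legendre functions. It has the sign $\om_j$ for $\theta_j<\theta<\theta_{j+1}$, and $u_\om^+$, $u_\om^-$ are homogeneous of degrees $\beta_\om$, $\beta_\om+1$.

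\begin{theorem}\label{T:main}
Let $u\not\equiv0$ be a variational solution of \eqref{ehd} in $\Om$, in the sense of Definition \ref{D:sol}, and let $0\in\Om$. There are a unique word $\om=(\om_0,\dots,\om_k)$ and a unique $c>0$ such that, with $\beta=\beta_\om$,
\begin{equation}\label{expansion}
u^+=c\,u_\om^++O(|x|^{\beta+1}),\qquad u^-=c\,u_\om^-+O(x_1|x|^{\beta+1})\qquad\text{as }x\to0 .
\end{equation}
Near the origin, $\{u=0\}\cap\{x_1>0\}$ consists of exactly $k$ disjoint $C^2$ curves $\theta=\Theta_j(r)$, and
\begin{equation}\label{curves}
\Theta_j(r)=\theta_j+O(r),\qquad \Theta_j'(r)=O(1),\qquad j=1,\dots,k .
\end{equation}
The signs of $u$ in the $k+1$ complementary regions are $\om_0,\dots,\om_k$. Every word occurs, and the orders of the error terms are optimal.
\end{theorem}

The theorem applies at every point of the axis by translation. Solutions in which the sign changes across each curve correspond to alternating words. The other words arise because the variational formulation also admits solutions such as $|x_2|$.

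\begin{corollary}\label{C:main}
Let $u$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item The free boundary meets the axis in a discrete set, and always at a positive angle. There are neither fluid cusps nor gas cusps.
\item $I(r)=O(r^3)$. Hence \eqref{nondeg} fails for every $\gamma<1$.
\item If the zero set near the origin is a single curve ending there and separating gas from fluid, then $\om=(+,-)$ or $(-,+)$. The gas region is then asymptotic to a convex cone whose angle does not depend on $u$, and $\beta\in(1,2)$.
\end{enumerate}
\end{corollary}

Thus the hypotheses of \cite[Theorem 1.1]{SVW} are never satisfied, and the expected cusps do not exist. By (3), the conical solution of \cite[Remark 6.2]{SVW} describes every simple tip.

The reason given in \cite{SVW} for studying \eqref{ehd} is that surface tension should be negligible near a cusp. It is therefore natural to ask whether cusps reappear in the full problem. Let $\theta_T\approx130.7^\circ$ be the zero of $P_{1/2}(\cos\theta)$ in $(0,\pi)$. Taylor's solution is a multiple of $r^{1/2}P_{1/2}(\cos\theta)$ in $\{\theta<\theta_T\}$, with the fluid at rest. We say that a region is a \emph{cusp} if $x_1/|x|\to0$ as $x\to0$ within it.

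\begin{theorem}\label{T:tension}
Let $\Gamma$ be an injective curve from $0$ to a point of $\D B_1^+\cap\{x_1>0\}$. Suppose that, apart from its endpoints, $\Gamma$ is a $C^2$ curve in the open half disc, which it divides into a gas region $\mathcal G$ and a fluid region $\mathcal F$. Suppose also that
\begin{equation}\label{length}
\mathcal H^1(\Gamma\cap B^+_r)\le C_0r\qquad\text{for }0<r<1 .
\end{equation}
Let $u$ be admissible in $B_1^+$ (Definition \ref{D:sol}) and $C^1$ up to $\Gamma$ from both sides, with $u>0$ in $\mathcal G$, $u\le0$ in $\mathcal F$ and $u=0$ on $\Gamma$. Let \eqref{bulk} and \eqref{full} hold with a constant $\tau\ge0$ and a bounded function $B$. Then:
\begin{enumerate}
\item $u^+\le C|x|^{1/2}$ near $0$, and $I(r)=O(r^2)$.
\item $\mathcal G$ contains no sector $\{0<r<r_0,\ 0<\theta<\theta'\}$ with $\theta'>\theta_T$, nor the mirror image of one. In particular $\mathcal F$ is not a cusp.
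\item If $\tau>0$, then $\mathcal G$ is not a cusp either.
\end{enumerate}
\end{theorem}

Taylor's solution shows that the exponents in (1) and the angle in (2) are optimal. A variable $B$ allows for gravity. We do not know whether \eqref{length} can be removed, and we do not claim convergence to the Taylor cone.

The proofs use the unknown $w=u^++u^-/x_1$. As a function in $\R^3$ it formally solves $\Delta w=w^-/x_1^2$, an equation that is invariant under dilations and under multiplication by positive constants. It therefore has a frequency formula of the type of Almgren and Garofalo--Lin \cite{almgren,GL} (Section \ref{S:freq}). Two ingredients are already in \cite{SVW}: the function $x_1w$ is used there away from the axis, and the identity behind our formula is equivalent to \cite[Theorem 5.1]{SVW}.

Away from the axis (Section \ref{S:away}) we are close to the setting of Tavares and Terracini \cite{TT}. We give a short proof of what we need by means of the Hopf differential, which is used for segregated configurations in \cite{LMNS}. The main difficulty lies at the axis, where thin layers of either phase would be invisible in a blow-up limit. They are excluded in Lemma \ref{L:eps}. The rate then follows from a Fourier expansion in the spirit of \cite{simon}, together with an exact computation of the spectral gap.

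\section{Notation}

The axis is $A=\{x_1=0\}$. The set $\Om$ is connected and relatively open in $\{x_1\ge0\}$, and $\Om^+=\Om\setminus A$. For $b\in A$ we put $B_r^+(b)=\{x_1\ge0,\ |x-b|<r\}$ and denote the corresponding half circle by $\D B_r^+(b)$. We omit $b$ when $b=0$. Pointwise statements about $u$ refer to $\{x_1>0\}$. Functions of $x$ are also regarded as axisymmetric functions in $\R^3$, and $\Delta=\D_1^2+\D_2^2+x_1^{-1}\D_1$.

We write $u^+=\max(u,0)$, $u^-=\min(u,0)$ and
\[
p=u^+,\quad q=-\frac{u^-}{x_1},\quad w=p-q,\quad W=p+q,\quad \En=|\nabla w|^2+\frac{q^2}{x_1^2}.
\]
The weight $a$ equals $x_1$ in $\{u>0\}$ and $1/x_1$ in $\{u\le0\}$. For $b\in A$ let
\begin{gather*}
I(r)=\int_{B_r^+(b)}a|\nabla u|^2dx,\qquad D(r)=\int_{B_r^+(b)}x_1\En\,dx,\qquad H(r)=\int_{\D B_r^+(b)}x_1w^2\,dS,\\
h(r)=\frac{\sqrt{H(r)}}r,\qquad N(r)=\frac{rD(r)}{H(r)} .
\end{gather*}
We write $N(b,r)$ and so on when the centre matters. A subscript $+$ or $-$ on $I,D,H$ denotes the contribution of $\{u>0\}$ or $\{u<0\}$. The rescalings of $u$ at the origin are
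\[
u_r(x)=\frac{u^+(rx)}{h(r)}+\frac{u^-(rx)}{r\,h(r)},\qquad\text{so that}\quad w_r(x)=\frac{w(rx)}{h(r)} .
\]

\section{Notion of solution and eigenvalue considerations}

\begin{definition}\label{D:sol}
A function $u\in C^0(\Om^+)\cap W^{1,2}_{\rm loc}(\Om^+)\cap C^2(\Om^+\cap\{u\ne0\})$ is \emph{admissible} if it satisfies the first line of \eqref{ehd} and $\int_Ka(|\nabla u|^2+u^2)\,dx<\infty$ for all compact $K\subset\Om$. It is a \emph{variational solution} if in addition
\[
\delta E(u;\phi):=\int_\Om a\Big(|\nabla u|^2\dv\phi-2\nabla u\,D\phi\,\nabla u+\sgn(u)|\nabla u|^2\frac{\phi_1}{x_1}\Big)dx=0
\]
for all $\phi\in C^1_0(\Om;\R^2)$ with $\phi_1=0$ on $A$.
\end{definition}

This includes the variational and weak solutions of \cite{SVW}. Indeed, in $\{u\neq0\}$ the identity gives $\dv(a\nabla u)\nabla u=0$, hence $\dv(a\nabla u)=0$. We do not need the limit conditions on $A$ imposed in \cite{SVW}. Both classes in Definition \ref{D:sol} are preserved by the rescalings $u_r$ and by translations along $A$.

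\begin{lemma}\label{L:basic}
Let $u$ be admissible.
\begin{enumerate}
\item As functions in $\R^3$, $p$ and $q$ are subharmonic and in $H^1_{\rm loc}$, and $\En\in L^1_{\rm loc}$. The function $q/x_1$ is subharmonic as an axisymmetric function in $\R^5$. In particular $p$ and $q/x_1$ are locally bounded in $\Om$. If $u>0$ (respectively $u<0$) near $b\in A$, then $p$ (respectively $q/x_1$) is smooth and positive near $b$, up to the axis.
\item $\Delta p^2=2|\nabla p|^2$ and $\Delta q^2=2(|\nabla q|^2+q^2/x_1^2)$ as distributions in $\R^3$.
\item For $b\in A$ and a.e.\ $r$,
\begin{gather*}
D_+=\int_{\D B_r^+(b)}x_1p\,\D_rp\,dS,\qquad D_-=\int_{\D B_r^+(b)}x_1q\,\D_rq\,dS,\\
H_\pm'=\frac2rH_\pm+2D_\pm,\qquad I_+=D_+,\qquad I_-=D_-+\frac{H_-}r\le2D_- .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On almost every horizontal line, $u^-$ has a limit on $A$. This limit is zero because $\int(u^-)^2/x_1<\infty$. Hardy's inequality $\int_0^s(u^-)^2x_1^{-3}dx_1\le\int_0^s(\D_1u^-)^2x_1^{-1}dx_1$ then shows that $x_1\En$ is locally integrable. Hence $p,q\in H^1_{\rm loc}$ in $\R^3$, and $q/x_1\in H^1_{\rm loc}$ in $\R^5$.

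Off the axis we have $\Delta p=0$ in $\{p>0\}$ and $\Delta q=q/x_1^2$ in $\{q>0\}$. The second equation says that $q/x_1$ is harmonic in $\R^5$. The three functions are continuous and non-negative, so they are subharmonic off the axis. The axis has zero capacity, so it is removable for $H^1$ solutions and subsolutions. The last claim follows from the strong maximum principle.

(2) Test the equations with $(p-\eps)^+\eta$ and $(q-\eps)^+\eta$, where $\eta$ vanishes near $A$, and let $\eps\to0$. The restriction on $\eta$ can be removed because $p,q$ are bounded and $A$ has zero capacity.

(3) The formulas for $D_\pm$ and $H_\pm'$ follow from (2) with radial test functions. For $I_-$, integrate the identity
\[
x_1^{-1}|\nabla u^-|^2=x_1|\nabla q|^2+x_1^{-1}q^2+\D_1(q^2),
\]
and note that $|\D_1(q^2)|\le x_1|\nabla q|^2+x_1^{-1}q^2$.
\end{proof}

In particular $r^{-2}H_\pm$ and $h$ are non-decreasing. Together with the mean value and Caccioppoli inequalities, the lemma gives
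\begin{equation}\label{hN}
(\log h)'=\frac Nr\ \text{ where }H>0,\qquad \sup_{B^+_{r/2}(b)}W\le Ch(r),\qquad I(r/2)\le Crh(r)^2 .
\end{equation}
Moreover $(h^2)'=2D/r^2$ is integrable near $r=0$ and $D$ is monotone, so that $I(r)=o(r)$.

\begin{remark}\label{R:classical}
Let $u$ be admissible. Let $\Gamma$ be a relatively closed, finite union of disjoint $C^2$ curves in $\Om^+$ whose closure meets $A\cap\Om$ only at $0$. Suppose that $u$ vanishes on $\Gamma$, is $C^1$ up to $\Gamma$ from each side, and is positive, negative or identically zero in each component of $\Om^+\setminus\Gamma$. If $\phi=0$ near the origin, integration by parts gives
\[
\delta E(u;\phi)=\int_\Gamma\big[a|\nabla u|^2\big]\,\phi\cdot\nu\,dS,
\]
where $[\,\cdot\,]$ is the jump in the direction of the normal $\nu$. There is no contribution from the axis, by Lemma \ref{L:basic}(1). Cutting off a general $\phi$ at distance $\eps$ from the origin changes $\delta E$ by $O(I(2\eps)/\eps)=o(1)$. Since $a|\nabla u|^2=x_1|\nabla w|^2$ on $\Gamma$, it follows that $u$ is a variational solution if $|\nabla w|$ does not jump across $\Gamma$.
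\end{remark}

\subsection{Eigenvalue considerations}\label{S:eigen}

For a step function $\chi:(0,\pi)\to\{0,1\}$ let
\[
L_\chi f=-\frac{(\sin\theta\,f')'}{\sin\theta}+\frac{\chi f}{\sin^2\theta}
\]
be the self-adjoint operator in $L^2(\sin\theta\,d\theta)$ given by the form $\int(f'^2+\chi f^2/\sin^2\theta)\sin\theta\,d\theta$. We use the following facts from Sturm--Liouville theory \cite{weidmann}.

The spectrum consists of simple eigenvalues $\beta_i(\beta_i+1)$ with $0\le\beta_0<\beta_1<\cdots$, and the $i$-th eigenfunction has exactly $i$ zeros in $(0,\pi)$. Near each pole, an eigenfunction is $(\sin\theta)^\chi$ times a smooth function of $\cos\theta$. We have $\beta_i=i$ for $\chi\equiv0$ and $\beta_i=i+1$ for $\chi\equiv1$. By the min-max principle, $i<\beta_i<i+1$ in all other cases.

For $0\le s<t\le\pi$, let $\lambda^+(s,t)$ and $\lambda^-(s,t)$ be the first eigenvalues on $(s,t)$ for $\chi\equiv0$ and $\chi\equiv1$, with Dirichlet conditions at those endpoints that lie in $(0,\pi)$. They depend continuously on these endpoints, decrease strictly as the interval grows, and tend to $\infty$ as $t-s\to0$.

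\begin{proposition}\label{P:words}
For each word $\om=(\om_0,\dots,\om_k)$ there are unique $\beta_\om\ge0$ and $0=\theta_0<\dots<\theta_{k+1}=\pi$ such that
\begin{equation}\label{match}
\lambda^{\om_j}(\theta_j,\theta_{j+1})=\beta_\om(\beta_\om+1),\qquad j=0,\dots,k .
\end{equation}
Let $\chi_\om$ be the characteristic function of the union of the intervals with $\om_j=-$. Then the exponents of $L_{\chi_\om}$ satisfy $\beta_k=\beta_\om$ and $\beta_{k+1}=\beta_\om+1$.
\end{proposition}

\begin{proof}
Put $\Lambda_0(t)=\lambda^{\om_0}(0,t)$. Suppose that $\Lambda_{j-1}$ is continuous and strictly decreasing on $(0,\pi)$, with $\Lambda_{j-1}(0+)=\infty$. For $t\in(0,\pi]$ there is then exactly one $s\in(0,t)$ with $\Lambda_{j-1}(s)=\lambda^{\om_j}(s,t)$. Call the common value $\Lambda_j(t)$. The function $\Lambda_j$ inherits the properties of $\Lambda_{j-1}$. Hence \eqref{match} has exactly one solution, and $\beta_\om(\beta_\om+1)=\Lambda_k(\pi)$.

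Suitable multiples of the first eigenfunctions on the $k+1$ intervals fit together to form a $C^1$ function $f$. This is an eigenfunction of $L_{\chi_\om}$ with $k$ zeros, so $\beta_k=\beta_\om=:\beta$.

Now let $g=(\beta+1)\cos\theta\,f+\sin\theta\,f'$. The equation for $f$ gives
\begin{equation}\label{ladder}
\sin\theta\,g'=(\beta+1)\cos\theta\,g-\big((\beta+1)^2-\chi_\om\big)f .
\end{equation}
Since $f$ vanishes at the jumps of $\chi_\om$, we have $g\in C^1$. Differentiating \eqref{ladder} gives $L_{\chi_\om}g=(\beta+1)(\beta+2)g$. Near the poles $g$ has the same form as $f$, so it belongs to the form domain.

The factor $(\beta+1)^2-\chi_\om$ is positive, because $\beta>0$ unless $\chi_\om\equiv0$. The functions $f$ and $g$ have no common zero, so \eqref{ladder} shows that $g'f<0$ at each zero of $g$. Thus $g$ vanishes at most once in each of the $k+1$ intervals. Its eigenvalue exceeds that of $f$, so $g$ is the $(k+1)$-th eigenfunction.
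\end{proof}

Let $f_\om$ be the eigenfunction $f$ above, normalized in $L^2(\sin\theta\,d\theta)$ and positive near $\theta=0$. We define
\[
w_\om=\om_j\,r^{\beta_\om}|f_\om(\theta)|\quad\text{for }\theta_j\le\theta\le\theta_{j+1},\qquad u_\om=w_\om^++x_1w_\om^- .
\]
By Remark \ref{R:classical}, $u_\om$ is a variational solution in the half-plane. The function $u_{(+)}$ is a positive constant, and $u_{(-)}$ is a negative multiple of $x_1^2$. Note that
\begin{equation}\label{gap}
\beta_{(+)}=0,\qquad \beta_\om\ge1\ \text{ for every other word}.
\end{equation}
For $\om=(+,-)$, the exponent $\beta_\om\in(1,2)$ is the matched homogeneity $\alpha^*$ of \cite{SVW}. In this case $\theta_1<\pi/2$, because $\lambda^+(0,\pi/2)=2$.

\section{Frequency formula}\label{S:freq}

We allow admissible functions here, in view of Section \ref{S:tension}.

\begin{theorem}\label{T:freq}
Let $u$ be admissible, let $b\in A$ and $\overline{B_R^+(b)}\subset\Om$, and put
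\[
\Pi(r)=D(r)-rD'(r)+2r\int_{\D B_r^+(b)}x_1(\D_rw)^2dS .
\]
If $\eta\in C_0^\infty([0,R))$ is constant near $0$, then
\begin{equation}\label{radial}
\delta E\big(u;\eta(|x-b|)(x-b)\big)=-\int_0^R\eta'(r)\Pi(r)\,dr .
\end{equation}
Where $H>0$, the function $N$ is locally absolutely continuous and
\begin{equation}\label{Nprime}
N'(r)=\frac{2r}{H}\int_{\D B_r^+(b)}x_1\Big(\D_rw-\frac Nrw\Big)^2dS-\frac\Pi H .
\end{equation}
If $u$ is a variational solution and $H(R)>0$, then $H>0$ and $N$ is non-decreasing on $(0,R]$. If moreover $N\equiv\beta$ on $(0,r)$, then $w$ is homogeneous of degree $\beta$ about $b$ in $B_r^+(b)$.
\end{theorem}

\begin{proof}
Let $b=0$. For $\phi=\eta(r)x$, the integrand of $\delta E$ is
\[
\eta\sgn(u)\,a|\nabla u|^2+r\eta'a\big(|\nabla u|^2-2(\D_ru)^2\big).
\]
This gives \eqref{radial} with $\Pi$ replaced by $I_+-I_--rI'+2r\int_{\D B_r^+}a(\D_ru)^2dS$. The gas part of this expression is the gas part of $\Pi$.

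In the fluid, $a(\D_ru)^2=x_1(\D_rq+q/r)^2$. By Lemma \ref{L:basic}(3), the fluid part is therefore
\[
-\Big(D_-+\frac{H_-}r\Big)-\Big(rD_-'+\frac{H_-}r+2D_-\Big)+2r\int_{\D B_r^+}x_1(\D_rq)^2dS+4D_-+\frac{2H_-}r .
\]
The terms containing $H_-$ cancel, and what remains is the fluid part of $\Pi$.

Next, $H'=2H/r+2D$ gives $N'=(rD'-D)/H-2rD^2/H^2$. Since $D=\int_{\D B_r^+}x_1w\,\D_rw\,dS$, this is \eqref{Nprime}.

For a variational solution, \eqref{radial} shows that $\Pi=0$ a.e. So $N$ is non-decreasing as long as $H>0$. By \eqref{hN} we get $h(r)\ge(r/R)^{N(R)}h(R)$, and $H$ stays positive. The last assertion follows from \eqref{Nprime}.
\end{proof}

\section{Regularity away from $\{x_1=0\}$}\label{S:away}

In this section $u$ is a variational solution, and $Q=a(\D_1u-i\D_2u)^2$ is its Hopf differential.

\begin{lemma}\label{L:hopf}
The function $Q$ is continuous in $\Om^+$, and $\|Q\|_{C^{1/2}(K')}\le C(K',K)\|Q\|_{L^1(K)}$ for discs $K'\Subset K\Subset\Om^+$. The zeros of $Q$ are isolated unless $u$ is constant.
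\end{lemma}

\begin{proof}
With $\phi=\phi_1+i\phi_2$, the integrand of $\delta E$ is
\[
-\operatorname{Re}\big(Q\,(\D_1+i\D_2)\phi\big)+\sgn(u)|Q|\phi_1/x_1 .
\]
Hence $(\D_1+i\D_2)Q=-\sgn(u)|Q|/x_1$ in the sense of distributions. That is, $\D_{\bar z}Q=gQ$ with $|g|\le1/(2x_1)$.

We now argue as in the similarity principle \cite{vekua}. Since $Q$ and $\D_{\bar z}Q$ are locally integrable, $Q\in L^{3/2}_{\rm loc}$. The Cauchy transform $S$ of $g\chi_K$ is bounded in $W^{1,4}(K)\subset C^{1/2}(K)$ by a constant depending only on $K$. The product rule gives $\D_{\bar z}(e^{-S}Q)=0$ in $K$, so $e^{-S}Q$ is holomorphic. All claims follow, since $\Om^+$ is connected.
\end{proof}

As $|Q|=a|\nabla u|^2$, the solution is locally Lipschitz in $\Om^+$, with a bound in terms of its energy. Moreover, if $u\not\equiv0$, then $u$ vanishes on no open set, so $H>0$ for all centres and radii.

\begin{lemma}\label{L:unfold}
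Let $U\subset\Om^+$ be open and simply connected, with $Q\ne0$ in $U$. Let $Z$ be a continuous vector field in $U$ with $x_1(Z_1-iZ_2)^2=Q$. Then there is $\tilde w\in C^2(U)$ such that
\begin{equation}\label{unfold}
|\tilde w|=W,\qquad\nabla\tilde w=Z-\chi_{\{u<0\}}\frac{\tilde w}{x_1}e_1,\qquad\Delta\tilde w=\chi_{\{u<0\}}\frac{\tilde w}{x_1^2}.
\end{equation}
In particular $\nabla\tilde w\ne0$ on $\{u=0\}\cap U$, and this set is locally a $C^2$ curve.
\end{lemma}

\begin{proof}
In $\{u\ne0\}$ we have $\nabla W+qe_1/x_1=\sigma Z$ with a locally constant sign $\sigma$. Put $\tilde w=\sigma W$ there, and $\tilde w=0$ on $\{u=0\}$. Splitting segments at zeros of $u$ shows that $\tilde w$ and $\sigma q=\chi_{\{u<0\}}\tilde w$ are locally Lipschitz.

The set $\{u=0\}\cap U$ is null, because $\nabla u=0$ a.e.\ on it while $Q\neq0$. So the formula for $\nabla\tilde w$ holds almost everywhere. Its right-hand side is continuous, hence $\tilde w\in C^1$, and the zero set is locally a $C^1$ curve. The last equation in \eqref{unfold} holds off this curve, and therefore weakly in $U$. Its right-hand side is locally Lipschitz, so $\tilde w\in C^2$.
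\end{proof}

\section{Blow-up limits}

\begin{lemma}\label{L:compact}
Let $u_m$ be admissible in $B_R^+$, with $\int_{B_R^+}x_1W_m^2\,dx$ bounded. Suppose that the $u_m$ are locally equicontinuous in $\{x_1>0\}$ and that $\delta E(u_m;\phi)\to0$ for each test field $\phi$. Then a subsequence converges, locally uniformly in $\{x_1>0\}$, to a variational solution $u$. As functions in $\R^3$, $p_m$ and $q_m$ converge strongly in $H^1_{\rm loc}$, and $q_m/x_1$ converges strongly in $L^2_{\rm loc}$.

If the $u_m$ are variational solutions, the equicontinuity is automatic, and $Q_m\to Q$ locally uniformly in $\{x_1>0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:basic}, $W_m$ is locally bounded and the energies are locally bounded. So a subsequence converges locally uniformly off the axis, and weakly in the spaces named. The limit is admissible. Applying Lemma \ref{L:basic}(2) to both $u_m$ and $u$, we obtain for smooth test functions $\eta$ in $\R^3$
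\[
2\int\En_m\eta=\int W_m^2\Delta\eta\ \longrightarrow\ \int W^2\Delta\eta=2\int\En\eta .
\]
Hence the convergence is strong, and we may pass to the limit in $\delta E$. The last statement follows from Lemma \ref{L:hopf}.
\end{proof}

From now on, $u_m\to u$ means convergence in this sense. It implies that $D_m(b_m,r)\to D(b,r)$ and $H_{m,\pm}(b_m,r)\to H_\pm(b,r)$ whenever $b_m\to b$ in $A$.

\begin{proposition}\label{P:blowup}
Let $u\not\equiv0$ be a variational solution, with $0\in\Om$. There is a word $\om$ such that $N(0+)=\beta_\om$ and $u_r\to u_\om$ as $r\to0$. If $\Om$ is the whole half-plane and $N\le1/2$, then $u$ is a positive constant.
\end{proposition}

\begin{proof}
Let $\beta=N(0+)$ and $r_m\to0$. By \eqref{hN}, Theorem \ref{T:freq} and Lemma \ref{L:compact}, a subsequence of $u_{r_m}$ converges to a variational solution $u_0$ in the half-plane with $H(1)=1$ and $N\equiv\beta$. So $w_0$ is homogeneous of degree $\beta$. If $\beta=0$, then $D\equiv0$ and $u_0=u_{(+)}$.

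If $\beta>0$, then $Q_0$ is homogeneous and has isolated zeros. It therefore has no zeros in $\{x_1>0\}$. Lemma \ref{L:unfold} gives $\tilde w_0=r^\beta f(\theta)$, where $f\in C^2(0,\pi)$ has simple zeros. On each nodal interval $(s,t)$ of $f$, the function $|f|$ is a positive solution of finite energy. Hence $\lambda^\pm(s,t)=\beta(\beta+1)$, where the sign is that of $u_0$. The lengths of these intervals are thus bounded below, and there are finitely many of them. By Proposition \ref{P:words}, $u_0=u_\om$ for a word with $\beta_\om=\beta$.

Only finitely many words have $\beta_\om=\beta$, since $k\le\beta_\om$. The map $r\mapsto w_r$ is continuous into $L^2(B_1^+;x_1dx)$, so its set of limit points as $r\to0$ is connected. This set is therefore a single point.

For the last statement, the same argument with $r_m\to\infty$ shows that $N(\infty)=\beta_\om$ for some word. By \eqref{gap}, $N(\infty)=0$, so $D\equiv0$.
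\end{proof}

\section{Convergence to cones}

The following lemma excludes thin layers along the axis. Part (2) needs more than the frequency, since the gas solution $|x_2|$ and the fluid solution $-x_1^2$ both have frequency $1$.

\begin{lemma}\label{L:eps}
There is $\eps>0$ with the following property. Let $u\not\equiv0$ be a variational solution in a neighbourhood of $\overline{B_2^+}$.
\begin{enumerate}
\item If $N(2)\le\eps$, then $u(s,0)>0$ for $0<s\le1$.
\item If $N(2)\le1+\eps$ and $H_+(1)\le\eps H(1)$, then $u(s,0)<0$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H(1)=1$. Then $h(2)\le2^{N(2)}$, so Lemma \ref{L:compact} applies to sequences of such solutions.

(1) By rescaling and the monotonicity of $N$, it suffices to treat $s=1$. If $N_m(2)\to0$, a subsequence of $u_m$ converges to a solution with $D\equiv0$ and $H(1)=1$. This solution is a positive constant, so $u_m(1,0)>0$ for large $m$.

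(2) We claim that, for small $\eps$, the hypotheses imply
\begin{equation}\label{step}
u(s,0)<0\ \text{ for }\tfrac12\le s\le1,\qquad H_+(\tfrac12)\le\eps H(\tfrac12).
\end{equation}
Then $u_{1/2}$ satisfies the hypotheses again, and (2) follows by iteration.

Suppose that \eqref{step} fails for solutions $u_m$ and constants $\eps_m\to0$. Along a subsequence $u_m\to u_0$, where $u_0$ satisfies $H(1)=1$, $H_+(1)=0$ and $N\le1$. So $u_0\le0$ in $B_1^+$. The blow-up limit of $u_0$ then has a word $(-,\dots,-)$, whose exponent is $k+1$. It follows that $k=0$ and $N\equiv1$. Thus $u_0$ is homogeneous in $B_1^+$ and equals $u_{(-)}=-cx_1^2$ there. By locally uniform convergence, the first part of \eqref{step} holds for large $m$.

For the same reason, the volume $V_m$ of $\{p_m>0\}$ in the unit ball of $\R^3$ tends to zero. Since $p_m$ is subharmonic, the mean value and Cauchy--Schwarz inequalities give
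\[
\sup_{B^+_{1/2}}p_m^2\le CV_m\int_{B_1^+}x_1p_m^2\,dx\le CV_mH_{m,+}(1)\le CV_m\eps_m .
\]
On the other hand, $H_m(1/2)$ has a positive limit. So the second part of \eqref{step} also holds for large $m$, a contradiction.
\end{proof}

\begin{corollary}\label{C:stable}
Let $u_m\to u$ be variational solutions, and suppose that $u>0$ (respectively $u<0$) near $b\in A$. Then $u_m>0$ (respectively $u_m<0$) in a fixed neighbourhood of $b$ for all large $m$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:basic}(1) and \eqref{hN}, $N(b,0+)$ equals $0$ in the first case and $1$ in the second. In the second case, $H_+(b,r)=0$ for small $r$. Fix a small $r$ with $N(b,2r)<N(b,0+)+\eps$. For all $b'\in A$ close to $b$ and all large $m$, the corresponding hypothesis of Lemma \ref{L:eps} holds for $u_m$ with centre $b'$ and scale $r$. So $u_m$ has the required sign on the segment $\{b'+se_1:0<s\le r\}$.
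\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\om$ be given by Proposition \ref{P:blowup}, and write $\beta=\beta_\om$, $f=f_\om$.

\emph{Step 1: the zero set.} Consider $u_r$ on the half annulus $\{1/2\le|x|\le2\}$ for small $r$. By Corollary \ref{C:stable}, $u_r$ has the same sign as $u_\om$ in a fixed neighbourhood of the axis. By uniform convergence, the same is true on any compact set where $x_1>0$ and $u_\om\ne0$.

Near each ray $\theta=\theta_j$, $1\le j\le k$, the Hopf differentials converge uniformly to a function without zeros. The functions $\tilde w_r$ of Lemma \ref{L:unfold} are then precompact in $C^1$, by \eqref{unfold}. With the right choice of sign, they converge in $C^1$ to $|x|^\beta f$.

By the implicit function theorem, the zero set of $u$ near the origin consists of $k$ disjoint $C^2$ curves $\theta=\Theta_j(r)$, with $\Theta_j(r)\to\theta_j$. Put $\Theta_0=0$ and $\Theta_{k+1}=\pi$. The sign of $u$ between $\Theta_j$ and $\Theta_{j+1}$ is $\om_j$, and we set $\tilde w=(-1)^jW$ there. Then $\tilde w$ is $C^2$ off the axis and solves the last equation of \eqref{unfold}. For $\theta$ in a fixed neighbourhood of $\theta_j$, $1\le j\le k$, we have
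\begin{equation}\label{transversal}
C^{-1}h(r)\le|\D_\theta\tilde w(r,\theta)|\le Ch(r).
\end{equation}

\emph{Step 2: linearization.} Let $t=-\log r$ and $v(t,\theta)=r^{-\beta}\tilde w$, and let $\|\cdot\|$ be the norm of $L^2(\sin\theta\,d\theta)$. The function $n(t)=\|v(t)\|=r^{-\beta}h(r)$ satisfies $(\log n)'=\beta-N$. This is non-positive and tends to zero, so for large $t$
\begin{equation}\label{nbound}
e^{-t/8}\le n(t)\le C .
\end{equation}
The equation for $\tilde w$ becomes
\[
v_{tt}-(2\beta+1)v_t+\beta(\beta+1)v-L_{\chi_\om}v=F:=\frac{(\chi_{\{u<0\}}-\chi_\om)\,v}{\sin^2\theta}.
\]
Expand $v=\sum y_i(t)f_i$ and $F=\sum F_i(t)f_i$ in the normalized eigenfunctions of $L_{\chi_\om}$, where $f_k=f$. Put
\[
Y(t)=\Big(\sum_{i\ne k}(1+\beta_i)^2y_i(t)^2\Big)^{1/2},\qquad\delta(t)=\max_j|\Theta_j(r)-\theta_j| .
\]
The quantity $Y$ is equivalent to the form norm of $v-y_kf$, so it controls the values of this function away from the poles. Since $f(\theta_j)=0$, we obtain $|v(t,\theta_j)|\le CY(t)$ for $1\le j\le k$.

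The function $F(t,\cdot)$ is supported in the intervals between $\theta_j$ and $\Theta_j$. There $v$ is monotone in $\theta$, and it vanishes at $\Theta_j$. Hence \eqref{transversal} gives
\begin{equation}\label{Fbound}
\delta\le C\frac Yn,\qquad|F|\le C\min(Y,n),\qquad\|F\|\le C\delta^{1/2}Y .
\end{equation}

\emph{Step 3: decay.} By Lemma \ref{L:basic}(1), integration by parts in $\theta$ produces no boundary terms at the poles. Therefore
\[
y_i''-(2\beta+1)y_i'+(\beta-\beta_i)(\beta+\beta_i+1)y_i=F_i .
\]
The characteristic roots are $\mu_i=\beta-\beta_i$ and $\mu_i^*=\beta+\beta_i+1\ge1$. Both $y_i$ and $F_i$ are bounded. Variation of constants thus gives, for $t\ge T$ with $T$ large,
\begin{align*}
y_i&=c_ie^{\mu_i(t-T)}-\frac1{2\beta_i+1}\Big(\int_T^te^{\mu_i(t-s)}F_i\,ds+\int_t^\infty e^{\mu_i^*(t-s)}F_i\,ds\Big)&&(i>k),\\
y_i&=\frac1{2\beta_i+1}\int_t^\infty\big(e^{\mu_i(t-s)}-e^{\mu_i^*(t-s)}\big)F_i\,ds&&(i<k),\\
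y_k'&=-\int_t^\infty e^{(2\beta+1)(t-s)}F_k\,ds .
\end{align*}
Setting $t=T$ shows that $\sum_{i>k}(1+\beta_i)^2c_i^2<\infty$. We have $\mu_i>0$ for $i<k$, and $\mu_i\le-1$ for $i>k$ by Proposition \ref{P:words}. By Minkowski's inequality,
\begin{equation}\label{dich}
Y(t)\le C_Te^{-t}+C\int_T^te^{-(t-s)}\|F(s)\|\,ds+C\int_t^\infty e^{-d(s-t)}\|F(s)\|\,ds,
\end{equation}
where $C$ and $d>0$ do not depend on $T$. In particular $Y$ is bounded.

Let $M_l=\sup_{t\ge T}\min(e^{3t/4},l)\,Y(t)<\infty$. From \eqref{Fbound} and \eqref{dich},
\[
M_l\le C_T+CM_l\sup_{t\ge T}\delta(t)^{1/2}.
\]
Since $\delta(t)\to0$, we can fix $T$ so large that the last term is absorbed. Letting $l\to\infty$ gives $Y=O(e^{-3t/4})$. By \eqref{nbound} and \eqref{Fbound},
\[
\|F\|\le CY^{3/2}n^{-1/2}=O(e^{-17t/16}).
\]
Inserting this into \eqref{dich} and into the formula for $y_k'$, we get $Y=O(e^{-t})$ and $y_k=c+O(e^{-t})$. The constant $c$ is non-zero by \eqref{nbound}, and it is positive because $v/n\to f$. By \eqref{Fbound}, $\delta$ and $\sup_\theta|F|$ are $O(r)$.

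\emph{Step 4: pointwise estimates.} The function $\xi=\tilde w-cr^\beta f$ satisfies
\[
\|\xi(r,\cdot)\|=O(r^{\beta+1}),\qquad\Delta\xi-\chi_\om\xi/x_1^2=O(r^{\beta-1}).
\]
By Kato's inequality, $\Delta|\xi|\ge-Cr^{\beta-1}$ in a punctured ball of $\R^3$, the axis being removable. The mean value inequality on annuli gives $|\xi|\le Cr^{\beta+1}$.

We also have $|w-cw_\om|\le|\xi|$. This is an equality outside the thin regions between $\theta_j$ and $\Theta_j$, and inside them $\tilde w$ and $f$ have opposite signs. This proves \eqref{expansion}, which clearly determines $\om$ and $c$.

Near the rays $\theta=\theta_j$, $1\le j\le k$, interior estimates give $|\nabla\xi|\le Cr^\beta$. Hence $\D_r\tilde w=O(r^\beta)$ on the curves, and \eqref{transversal} yields $\Theta_j'=O(1)$. This proves \eqref{curves}.

\emph{Step 5: optimality.} Every word occurs, since $u_\om$ is a solution. The equation $\Delta\tilde w=\chi\tilde w/x_1^2$ is preserved by the Kelvin transform of $\R^3$ and by translations along the axis, if $\chi$ is transported by the same map. By Remark \ref{R:classical}, for each $\mu\in\R$ the function
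\[
w(x)=\frac1{|e_2+\mu x|}\,w_\om\Big(\frac{x+\mu|x|^2e_2}{|e_2+\mu x|^2}\Big)
\]
therefore defines a variational solution near $0$. Its zero curves satisfy $\sin(\Theta_j-\theta_j)=\mu r\sin\theta_j$. For $\mu\ne0$ and $k\ge1$, the errors in \eqref{expansion} and \eqref{curves} thus have exactly the stated order. For $k=0$, take $u=1+x_2$ and $u=-x_1^2(1+x_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Parts (1) and (3) follow from Theorem \ref{T:main} and the properties of $u_{(+,-)}$ given in Section \ref{S:eigen}. For (2), if $\om=(+)$, then $u$ is smooth near $0$ by Lemma \ref{L:basic}(1), so $I(r)=O(r^3)$. Otherwise $\beta\ge1$ by \eqref{gap}, and \eqref{hN} gives $I(r)=O(r^{2\beta+1})$.
\end{proof}

\section{Surface tension}\label{S:tension}

Let $u$ and $\Gamma$ be as in Theorem \ref{T:tension}. Denote by $\mathbf t$ the unit tangent of $\Gamma$, and by $\nu$ the normal pointing into the gas. Remark \ref{R:classical} and the first variation formula for the area $\int_\Gamma x_1\,dS$ give
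\begin{equation}\label{var}
\delta E(u;\phi)=\tau\int_\Gamma\big(x_1\,\mathbf t\cdot D\phi\,\mathbf t+\phi_1\big)dS+\int_\Gamma Bx_1\,\phi\cdot\nu\,dS .
\end{equation}
This holds for all test fields, because by \eqref{length} a cut-off at distance $\eps$ from the origin changes the right-hand side by $O(\eps)$.

Every circle with centre $y\in\Gamma$ and radius less than $y_1$ meets $\Gamma$, where $W=0$. Poincar\'e's inequality on these circles gives
\begin{equation}\label{poinc}
\int_{\{s'<|x-y|<s\}}W^2dx\le Cs^2\int_{\{s'<|x-y|<s\}}|\nabla W|^2dx,\qquad0\le s'<s\le y_1/2,
\end{equation}
whenever the disc lies in the domain of $u$.

\begin{proof}[Proof of Theorem \ref{T:tension}]
(1) By \eqref{hN}, it suffices to show that $h(r)^2/r$ is bounded on $(0,1/2]$. Suppose not, and let $r_m$ maximize this quotient on $[1/m,1/2]$. Then $r_m\to0$ and $\eps_m:=r_m/h(r_m)^2\to0$. The rescalings $u_m=u_{r_m}$ satisfy
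\[
h_m(1)=1,\qquad h_m(s)^2\le s\quad\text{for }1\le s\le1/(2r_m).
\]
They also satisfy \eqref{length} and \eqref{var}, with $\Gamma_m=\Gamma/r_m$ and with coefficients $\tau_m+\sup|B_m|\le C\eps_m$. In particular $\delta E(u_m;\phi)\to0$.

\emph{Step 1: the limit is constant.} For discs centred at $y\in\Gamma_m$, Caccioppoli's inequality and \eqref{poinc} give
\[
\int_{\{|x-y|<s\}}|\nabla W_m|^2dx\le C\int_{\{s<|x-y|<2s\}}|\nabla W_m|^2dx,\qquad s\le y_1/4 .
\]
By hole filling, the left-hand side is at most $Cs^{2\alpha}$ for some $\alpha>0$, uniformly in $m$ and for $y$ in compact subsets of $\{x_1>0\}$. Since $W_m$ is a subsolution, \eqref{poinc} then gives $W_m(x)\le C|x-y|^\alpha$. Together with interior estimates off $\Gamma_m$, this shows that the $u_m$ are locally equicontinuous in $\{x_1>0\}$.

By Lemma \ref{L:compact}, a subsequence converges to a variational solution of \eqref{ehd} in the half-plane with $h(1)=1$ and $h(s)^2\le s$ for $s\ge1$. Its frequency is monotone, hence at most $1/2$ by \eqref{hN}. By Proposition \ref{P:blowup}, the limit is a positive constant. Consequently $\sup\{x_1:x\in\Gamma_m\cap B_2^+\}\to0$.

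\emph{Step 2: choice of a centre.} The curve $\Gamma_m$ joins $0$ to $\D B_2^+$. So for large $m$, the projection of $\Gamma_m\cap B_2^+$ onto $A$ covers an open segment of length one with endpoint $0$. Project the measure $\mathcal H^1$ on $\Gamma_m\cap B_2^+$ onto $A$. Its total mass is at most $2C_0$. By the weak type inequality for the maximal function, the segment contains a point $b_m$ with
\[
\mathcal H^1(\Gamma_m\cap B_s^+(b_m))\le Cs\qquad\text{for }0<s\le1 .
\]
By construction, $b_m+s_me_1\in\Gamma_m$ for some $s_m>0$ with $s_m\to0$. In the next two steps all quantities are centred at $b_m$. By Step 1, $N_m(1)\to0$ and $h_m(1)\to1$.

\emph{Step 3: the frequency stays small.} Take $\phi=\eta(|x-b_m|)(x-b_m)$ in \eqref{var}, where $\eta'\le0$ and $\eta$ is supported in $[0,1)$. Then $x_1\mathbf t\cdot D\phi\,\mathbf t+\phi_1\le2x_1\eta$. So \eqref{radial} gives, for a.e.\ $s\le1$,
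\[
\Pi_m(s)\le C\eps_m\int_{\Gamma_m\cap B_s^+(b_m)}x_1\,dS\le C\eps_ms^2 .
\]
By \eqref{Nprime}, $N_m'\ge-C\eps_m/h_m^2$. On any interval $(s,1]$ on which $H_m>0$ and $N_m\le1/4$, we have $h_m(t)^2\ge t^{1/2}h_m(1)^2$. On such an interval, therefore,
\[
N_m(t)\le N_m(1)+C\eps_m\int_0^1\rho^{-1/2}d\rho=o(1).
\]
By continuity, $H_m>0$ on $(0,1]$ for large $m$, and $\sup_{(0,1]}N_m\to0$.

\emph{Step 4: contradiction.} Translate and dilate so that $b_m=0$ and $s_m=1$. Let $K$ be the disc with centre $(1,0)\in\Gamma_m$ and radius $1/2$. By \eqref{poinc}, $\int_KW_m^2\le CD_m(2)$. The trace and Poincar\'e inequalities in a ball of $\R^3$ give
\[
H_m(2)\le C\Big(D_m(2)+\int_KW_m^2\,dx\Big)\le CD_m(2).
\]
In the previous variables, this says that $N_m(2s_m)$ is bounded below by a universal positive constant. This contradicts Step 3, and (1) is proved.

(2) Suppose that $\mathcal G$ contains such a sector, and fix $\theta''\in(\theta_T,\theta')$. Since $\lambda^+(0,\theta_T)=3/4$, we have $\lambda^+(0,\theta'')=\gamma(\gamma+1)$ with $0<\gamma<1/2$. Let $g$ be the corresponding positive eigenfunction. By Lemma \ref{L:basic}(1), $p$ is positive and harmonic in the solid cone generated by the sector. The maximum principle gives $p\ge cr^\gamma g(\theta)$ in $\{r<r_0/2,\ \theta<\theta''\}$ for some $c>0$. This contradicts (1). If $\mathcal F$ is a cusp, then by connectedness $\mathcal G$ contains such a sector or its mirror image.

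(3) Suppose that $\tau>0$ and that $\mathcal G$ is a cusp. Let $\delta\le1/16$ be a small universal constant, to be fixed below. Choose $R<1/8$ such that $R\sup|B|\le\tau/4$ and $x_1\le\delta|x|/2$ on $K:=\overline{\mathcal G}\cap\overline{B^+_{4R}}$.

For $x^0\in\Gamma$ close to $0$, let $y$ maximize $x_1-\delta|x-x^0|$ over $K$. Put $\eps=y_1$ and $b=(0,y_2)$. Then $\eps>0$ and $\delta|y-x^0|\le\eps\le\delta|y|/2$. So $|y|\le2|x^0|$, and $\eps\to0$ as $x^0\to0$. Also $y\in\Gamma$, since otherwise we could move $y$ in the direction $e_1$. By maximality,
\begin{equation}\label{thin}
x_1\le\eps+\delta|x-y|\le2\delta\ell(x)\quad\text{on }K,\qquad\text{where }\ell(x)=\frac\eps\delta+|x-b| .
\end{equation}
The constants below do not depend on $x^0$.

For $\eps/\delta\le s\le2R$, \eqref{thin} shows that the gas fills at most a fraction $C\delta^2$ of the ball of $\R^3$ with centre $b$ and radius $s$. If $\delta$ is small enough, the mean value inequality gives $\sup_{B^+_{s/2}(b)}p\le\frac12\sup_{B_s^+(b)}p$. Hence $p\le Cs$ in $B_s^+(b)$ for these $s$. Since also $q\le Cx_1$, we conclude from \eqref{hN} that
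\begin{equation}\label{morrey}
I(b,s)\le Cs^3\qquad\text{for }\eps/\delta\le s\le R .
\end{equation}

Now take the $C^1$ field $\phi=\zeta\,\ell^{-4}x_1e_1$ in \eqref{var}, where $\zeta$ is a cut-off function equal to $1$ in $B^+_{R/2}(b)$ and supported in $B_R^+(b)$. Summing \eqref{morrey} over dyadic scales gives
\[
|\delta E(u;\phi)|\le C\int_{B_R^+(b)}a|\nabla u|^2\ell^{-4}dx\le\frac C\eps .
\]
On $\Gamma\cap B^+_{R/2}(b)$ we have, by \eqref{thin} and the choice of $R$,
\[
x_1\mathbf t\cdot D\phi\,\mathbf t+\phi_1\ge(1-8\delta)x_1\ell^{-4}\ge\tfrac12x_1\ell^{-4},\qquad|Bx_1\,\phi\cdot\nu|\le\tfrac\tau4x_1\ell^{-4}.
\]
The rest of $\Gamma$ contributes a bounded amount to \eqref{var}. Therefore
\[
\tau\int_{\Gamma\cap B^+_{R/2}(b)}x_1\ell^{-4}dS\le\frac C\eps .
\]
However, $\Gamma$ has length at least $\eps/2$ in the disc with centre $y$ and radius $\eps/2$. In that disc $x_1\ge\eps/2$ and $\ell\le C\eps$, so the left-hand side is at least $c\,\eps^{-2}$. Letting $x^0\to0$ gives a contradiction.
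\end{proof}

\begin{thebibliography}{99}

\bibitem{almgren} F. J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem{DPY} L. Du, Y. Pu and C. Yang, \emph{Nonexistence of cusp singularities for gravity waves of extreme form}, arXiv:2611.11776.

\bibitem{DZ} L. Du and Y. Zhao, \emph{Free boundary problem for two-dimensional ElectroHydroDynamic equations with a gravity field}, arXiv:2601.01717.

\bibitem{FJ} N. Fusco and V. Julin, \emph{On the regularity of critical and minimal sets of a free interface problem}, arXiv:1309.6810.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{LMNS} F. Lanzara, E. Montefusco, V. Nesi and E. Spadaro, \emph{Generic configurations in 2D strongly competing systems}, arXiv:2411.19867.

\bibitem{LLWX} Y. Li, S. Lin, G. S. Weiss and C. Xie, \emph{Complete rigidity at infinity and existence of the Levinson cavity}, arXiv:2608.18913.

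\bibitem{McC} S. McCurdy, \emph{Non-existence of cusps for a free-boundary problem for water waves}, Interfaces Free Bound. 27 (2025), 1--11.

\bibitem{simon} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in: Harmonic mappings and minimal immersions, Lecture Notes in Math. 1161, Springer, 1985.

\bibitem{SVW} M. Smit Vega Garcia, E. V\u arv\u aruc\u a and G. S. Weiss, \emph{Singularities in axisymmetric free boundaries for ElectroHydroDynamic equations}, Arch. Ration. Mech. Anal. 222 (2016). Numbering as in arXiv:1512.04798.

\bibitem{TT} H. Tavares and S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations 45 (2012); arXiv:1002.3822.

\bibitem{taylor} G. I. Taylor, \emph{Disintegration of water drops in an electric field}, Proc. Roy. Soc. London Ser. A 280 (1964), 383--397.

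\bibitem{vekua} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\bibitem{weidmann} J. Weidmann, \emph{Spectral theory of ordinary differential operators}, Lecture Notes in Math. 1258, Springer, 1987.

\end{thebibliography}

\end{document}
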